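\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\fund}{\mathbf{fund}}
\newcommand{\proj}{\mathbf{proj}}
\newcommand{\Fc}{\mathring{F}}

\title[T-systems with principal coefficients]{A short proof of the perfect-matching solution to the T-system with principal coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The T-system with principal coefficients is the octahedron recurrence deformed by one frozen variable at each vertex of the octahedron quiver. Its solution is a partition function of perfect matchings (Vichitkunakorn 2016, following Speyer 2007). We give a short self-contained proof of this formula by summing over integer functions on $\Z^2$. A mutation then affects a single value, and the invariance of the sum reduces to the identity $\max(u,v)+\min(u,v)=u+v$. No list of local matchings is needed. A rescaling extends the formula to all admissible stepped surfaces.
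\end{abstract}

\maketitle

\section{Introduction}

The octahedron recurrence, or $A_\infty$ T-system, is the relation
\[
T_{i,j,k-1}T_{i,j,k+1}=T_{i-1,j,k}T_{i+1,j,k}+T_{i,j-1,k}T_{i,j+1,k}
\]
among variables indexed by the points of $\Z^3$ with odd coordinate sum. For flat initial data it is solved by alternating sign matrices \cite{RR86} and by domino tilings \cite{EKLP}. For initial data on a general stepped surface it is solved by perfect matchings \cite{Speyer} and by networks \cite{DFK13,DF14}.

The recurrence is an exchange relation in a cluster algebra \cite{DFK09}. Vichitkunakorn \cite{V} gave this algebra principal coefficients \cite{FZ4} and proved that
\begin{equation}\label{eq:intro}
T_{i_0,j_0,k_0}=\sum_M w_p(M)\,w_f(M).
\end{equation}
Here $M$ runs over the perfect matchings of a finite graph $G$, the face-weight $w_f$ is a Laurent monomial in the initial data, and the pairing-weight $w_p$ is a monomial in the coefficients. This is \cite[Theorem 4.9]{V}, from which the path and network solutions of that paper are deduced.

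The proof in \cite{V} follows the first proof in \cite{Speyer}. At each mutation the graph is rebuilt by urban renewal and contraction of vertices, and the matchings of the two graphs are compared through tables. One induction shows that $w_p$ is well defined and a second proves \eqref{eq:intro}; the passage between $G$ and its infinite completion is quoted from \cite{Speyer}. One can also reach \eqref{eq:intro} by specializing Speyer's edge variables, which takes his whole theorem together with the first of these inductions. For the octahedron recurrence itself, there are other approaches through graphical condensation \cite{Kuo,Speyer} and through a flat connection and non-intersecting paths \cite{DF14}.

In this paper we prove \eqref{eq:intro} without using any of these results. We keep Speyer's plan of fixing the point and moving the surface, and we encode matchings by height functions, as in \cite{Thurston,EKLP,Propp02}. The simplification comes from measuring these functions against the horizontal width of the arrows of the quiver. We call the resulting functions \emph{potentials}. All arrows then impose the same inequality, and mutation becomes one computation with no cases (Proposition~\ref{prop:invariance}). A Lipschitz bound (Lemma~\ref{lem:bound}) supplies the base of the induction, the boundary condition and the existence of the pairing.

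Section~\ref{sec:T} sets up the recurrence. In Section~\ref{sec:potential} we solve it in terms of potentials (Theorem~\ref{thm:potential}):
\[
T_{i_0,j_0,k_0}=\sum_a w(a).
\]
In Section~\ref{sec:matching} we identify this sum term by term with \eqref{eq:intro}, which completes the proof (Theorem~\ref{thm:main}). Section~\ref{sec:other} removes the assumption that the initial surface lies above the fundamental one, a question left open in \cite[Section 9]{V}. Section~\ref{sec:conclusion} discusses related work.

\section{T-systems}\label{sec:T}

\subsection{Stepped surfaces and quivers}

For $x=(i,j)\in\Z^2$ let $|x|=|i|+|j|$. Two points at distance $1$ are \emph{neighbors}. A \emph{stepped surface} is a function $\k:\Z^2\to\Z$ such that $i+j+\k(i,j)$ is odd and the \emph{heights} $\k(x)$ of neighbors differ by $1$. For $p=(x_0,k_0)=(i_0,j_0,k_0)$ with odd coordinate sum, we use the stepped surfaces
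\[
\fund(i,j)=(i+j\bmod 2)-1,\qquad \proj_p(x)=k_0-|x-x_0|,\qquad \k_p=\min(\k,\proj_p).
\]

\begin{defn}[The quiver $\Q_\k$]
Orient each horizontal edge of $\Z^2$ from its higher end to its lower end, and each vertical edge from its lower end to its higher end. In every unit square, at least one diagonal joins points of equal height. If both do, the sides form an oriented $4$-cycle. If only one does, then $\k$ is affine on the square and we call the square \emph{slanted}. In that case we add an arrow along this diagonal, directed so that both triangles are oriented cycles.
\end{defn}

This is the quiver of \cite[Table 1]{V}. We call its faces \emph{cells}. The \emph{width} $\delta_{xz}$ of an arrow $x\to z$ is $0$ if the arrow is vertical and $1$ otherwise. The definition gives two properties.
\begin{itemize}
\item[(Q1)] Every cell is an oriented cycle of total width $2$.
\item[(Q2)] Incoming and outgoing arrows alternate around every vertex, and exactly two of them have width $0$.
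\end{itemize}

\subsection{T-systems with principal coefficients}

Let $c_{i,j}$, $(i,j)\in\Z^2$, be variables. Define Laurent monomials $C_i(n)$ by $C_i(0)=1$ and $C_i(n)/C_i(n-1)=c_{i,n}$, and consider the recurrence
\begin{equation}\label{eq:rec}
\begin{gathered}
T_{i,j,k-1}T_{i,j,k+1}=J_{i,j,k}\,T_{i-1,j,k}T_{i+1,j,k}+T_{i,j-1,k}T_{i,j+1,k},\\
J_{i,j,k}=C_i(j+k)/C_i(j-k-1).
\end{gathered}
\end{equation}
For $k\ge0$ we have $J_{i,j,k}=c_{i,j-k}\cdots c_{i,j+k}$, and \eqref{eq:rec} is the \emph{T-system with principal coefficients}; see Remark~\ref{rem:cluster}. Only these values of $k$ occur above a surface $\k\ge\fund$.

\begin{defn}[Coefficients on a surface]\label{def:y}
Consider the edge from $(i,j)$ to $(i,j+1)$, and let $k$ be the larger of the heights of its ends. Label it $C_i(j+k)$ if its north end is the higher one, and $C_i(j-k)$ otherwise. Let $y_x$ be the label of the edge north of $x$ divided by the label of the edge south of $x$.
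\end{defn}

Suppose that $x=(i,j)$ has height $k-1$ and that its neighbors $L,R=(i\mp1,j)$ and $D,U=(i,j\mp1)$ have height $k$. The \emph{upward mutation} at $x$ raises $x$ to height $k+1$. We mark data on the new surface with a prime and write $J=J_{i,j,k}$.

\begin{lemma}\label{lem:mutation}
The arrows of $\Q_\k$ at $x$ are $L,R\to x$ and $x\to U,D$. The upward mutation reverses them and adds an arrow from each of $L,R$ to each of $U,D$, with opposite arrows cancelling. Moreover
\[
y_x=J,\qquad y'_x=J^{-1},\qquad y'_U=Jy_U,\qquad y'_D=Jy_D,
\]
and the other coefficients do not change.
\end{lemma}

\begin{proof}
Only the four squares at $x$ are affected. Take the one containing $L,x,U$; the others are its reflections. If its fourth corner has height $k+1$, it loses the diagonal $U\to L$. If that corner has height $k-1$, it gains the diagonal $L\to U$. Finally, the labels north and south of $x$ are $C_i(j+k)$ and $C_i(j-k-1)$, and the mutation swaps them.
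\end{proof}

\begin{remark}\label{rem:cluster}
This also recovers \eqref{eq:rec} from the cluster algebra definition in \cite{V}. On $\fund$, the quiver is the octahedron quiver and $y_x=c_x$. For $k\geq0$ the monomial $J$ has no negative exponent, so $J\oplus1=1$ in the tropical semifield. Lemma~\ref{lem:mutation} is then exactly the mutation rule of \cite{FZ4} for the quiver and its coefficients. By induction, the exchange relations along any sequence of upward mutations from $\fund$ are \eqref{eq:rec}.
\end{remark}

\section{Solution via potentials}\label{sec:potential}

Fix $p$ and a stepped surface $\k$ with $\k(x_0)<k_0$. The points of
\[
\Fc=\{x\mid \k(x)<\proj_p(x)\}
\]
are called \emph{closed}, and $\partial F$ is the set of non-closed points with a closed neighbor. We assume that $\Fc$ is finite and that $T$ is determined above $\k$ by \eqref{eq:rec} and $T_{x,\k(x)}=t_x$. Both assumptions hold for the T-system with principal coefficients when $\k\geq\fund$. As we are proving identities of rational functions, we may take all $t_x$ and $c_x$ to be positive real numbers.

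If $z$ is a neighbor of a closed point $x$, then $\k(z)\le\k(x)+1\le\proj_p(x)-1\le\proj_p(z)$. Hence
\begin{equation}\label{eq:agree}
\k_p=\k\quad\text{on }\Fc\cup\partial F.
\end{equation}

\subsection{Potentials and their weights}

Call a stepped surface $\h$ \emph{adjusted} if $\h\le\proj_p$, with equality outside a finite set. An example is $\k_p$. Let $\alpha_{i,j}=k_0-|i-i_0|$.

\begin{defn}[Potential]
A \emph{potential} on an adjusted surface $\h$ is a function $a:\Z^2\to\Z$ such that $a-\alpha$ is even and finitely supported, and
\[
a_x-a_z\le\delta_{xz}\qquad\text{for every arrow }x\to z\text{ of }\Q_\h.
\]
Its \emph{weight} is
\[
w(a)=\prod_x t_x^{\epsilon_x}\,y_x^{(\alpha_x-a_x)/2},\qquad
\epsilon_x=\frac12\Big(\sum_{z\to x}a_z-\sum_{x\to z}a_z\Big).
\]
We write $Z(\h,t)$ for the sum of the weights of all potentials on $\h$.
\end{defn}

The function $\alpha$ is always a potential. For any potential, the numbers
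\begin{equation}\label{eq:m}
m_{xz}=\tfrac12(\delta_{xz}+a_z-a_x)
\end{equation}
on the arrows are nonnegative integers. By (Q1) they sum to $1$ around each cell, so they are $0$ or $1$. By (Q2), $\epsilon_x$ is an integer and
\begin{equation}\label{eq:eps}
\epsilon_x=-1+\sum_{\text{arrows }e\text{ at }x}\big(\tfrac12-m_e\big).
\end{equation}

\begin{lemma}\label{lem:bound}
Every potential satisfies $0\le\alpha-a\le\proj_p-\h$.
\end{lemma}

\begin{proof}
Since $m_e\in\{0,1\}$, the function $a$ changes by $\pm1$ along each horizontal arrow. Along a vertical arrow $\h$ increases by $1$ and $a$ by $0$ or $2$, so $\h-a$ changes by $\pm1$. A function on $\Z$ with steps $\pm1$ that equals $b-|n-n_0|$ for large $|n|$ is at most $b-|n-n_0|$ everywhere. Applied to the rows, this gives $a\le\alpha$. Applied to the columns, it gives $\h-a\le-|j-j_0|=\proj_p-\alpha$.
\end{proof}

In particular, $\alpha$ is the only potential on $\proj_p$. It has $m_e=0$ on the horizontal and vertical arrows, hence $m_e=1$ on the diagonals. The vertex $x_0$ meets no diagonal of $\Q_{\proj_p}$ and every other vertex meets two. So \eqref{eq:eps} gives $\epsilon_{x_0}=1$ and $\epsilon_x=0$ for $x\ne x_0$, that is,
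\begin{equation}\label{eq:base}
Z(\proj_p,t)=t_{x_0}.
\end{equation}
Any potential on any adjusted surface agrees with this one far from $x_0$. Thus $w(a)$ is a finite product, and $Z(\h,t)$ is a finite sum by Lemma~\ref{lem:bound}.

\subsection{Invariance under mutation}

\begin{prop}\label{prop:invariance}
Let $\h$ and $\h'$ be adjusted surfaces, with $\h'$ the upward mutation of $\h$ at $x$. Put $A=Jt_Lt_R$ and $B=t_Ut_D$. Let $t'_x=(A+B)/t_x$ and $t'_z=t_z$ for $z\ne x$. Then $Z(\h,t)=Z(\h',t')$.
\end{prop}

\begin{proof}
Let $z\in\{L,R\}$ and $z'\in\{U,D\}$. In either quiver, $z$ and $z'$ lie on a common cell. They are in adjacent columns, so by (Q1) both arcs of this cell between them have width $1$. Adding the inequalities along each arc and using parity, we see that every potential on $\h$ or $\h'$ satisfies
\begin{equation}\label{eq:star}
|a_z-a_{z'}|=1\qquad(z\in\{L,R\},\ z'\in\{U,D\}).
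\end{equation}

Fix the values of $a$ away from $x$, with $a-\alpha$ even and finitely supported, subject to \eqref{eq:star} and to the inequalities of the arrows common to both quivers. It suffices to show that the two sums over $a_x$ agree. By Lemma~\ref{lem:mutation} and \eqref{eq:star}, only the four arrows at $x$ impose further conditions. These read $\lambda\le a_x\le\mu$ on $\h$ and $\lambda'\le a_x\le\mu'$ on $\h'$, where
\begin{align*}
\lambda&=\max(a_L,a_R)-1, & \mu&=\min(a_U,a_D),\\
\lambda'&=\max(a_U,a_D), & \mu'&=\min(a_L,a_R)+1.
\end{align*}
All four bounds have the parity of $\alpha_x$. By \eqref{eq:star}, $n=(\mu-\lambda)/2$ and $n'=(\mu'-\lambda')/2$ lie in $\{0,1\}$. Since a maximum and a minimum add up to the sum,
\begin{equation}\label{eq:maxmin}
\lambda+\mu'=a_L+a_R,\qquad\lambda'+\mu=a_U+a_D.
\end{equation}
Therefore $\epsilon:=(a_L+a_R-a_U-a_D)/2$ equals $n'-n$.

An arrow $z\to z'$ contributes $t_{z'}^{a_z/2}t_z^{-a_{z'}/2}$ to the weight, and the contributions of opposite arrows cancel. By Lemma~\ref{lem:mutation}, the mutation replaces the factor
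\[
t_x^{\epsilon}\Big(\frac{t_Ut_D}{t_Lt_R}\Big)^{a_x/2}J^{(\alpha_x-a_x)/2}
\]
of the weight, which contains all the dependence on $a_x$, by
\[
(t'_x)^{-\epsilon}\Big(\frac{t_Lt_R}{t_Ut_D}\Big)^{a_x/2}\,
\frac{(t_Ut_D)^{(a_L+a_R)/2}}{(t_Lt_R)^{(a_U+a_D)/2}}\,J^{(\alpha_x+a_x-a_U-a_D)/2}.
\]
Here we used $\alpha_U=\alpha_D=\alpha_x$. Drop the common factor $J^{\alpha_x/2}$, and sum over $a_x$ in steps of $2$. Using $n,n'\in\{0,1\}$ and \eqref{eq:maxmin}, we get
\begin{align*}
t_x^{\epsilon}\sum_{a_x=\lambda}^{\mu}(B/A)^{a_x/2}
&=t_x^{\epsilon}\,B^{\lambda/2}A^{-\mu/2}(A+B)^{n},\\
(t'_x)^{-\epsilon}\,\frac{B^{(\lambda+\mu')/2}}{A^{(\lambda'+\mu)/2}}\sum_{a_x=\lambda'}^{\mu'}(A/B)^{a_x/2}
&=(t'_x)^{-\epsilon}\,B^{\lambda/2}A^{-\mu/2}(A+B)^{n'}.
\end{align*}
These are equal because $(t_xt'_x)^\epsilon=(A+B)^{n'-n}$.
\end{proof}

\begin{thm}[Solution via potentials]\label{thm:potential}
We have $T_p=Z(\k_p,t)$.
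\end{thm}

\begin{proof}
Start with $\h=\k_p$. If $\h\ne\proj_p$, choose $x$ of least height among the points where $\h<\proj_p$. A lower neighbor of $x$ would be another such point, so all four neighbors are higher. Mutate upward at $x$, and update $t$ as in Proposition~\ref{prop:invariance}. The surface stays adjusted and $Z$ does not change. By \eqref{eq:agree} and \eqref{eq:rec}, the relation $t_z=T_{z,\h(z)}$ holds on $\Fc\cup\partial F$ at every step. After finitely many steps $\h=\proj_p$, and then $Z=T_p$ by \eqref{eq:base}.
\end{proof}

\begin{ex}
For $p=(0,0,1)$ and $\k=\fund$, the only closed point is $(0,0)$. The two potentials have $a_{0,0}=1$ and $a_{0,0}=-1$. Their weights are $t_{0,-1}t_{0,1}/t_{0,0}$ and $c_{0,0}\,t_{-1,0}t_{1,0}/t_{0,0}$.
\end{ex}

\section{Perfect-matching solution}\label{sec:matching}

We now recall the graph and the weights of \cite{Speyer,V}, and show that Theorem~\ref{thm:potential} is the formula \eqref{eq:intro}.

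\subsection{Face-weight and pairing-weight}

Let $G_\k$ be the planar dual of $\Q_\k$. Its vertices are the cells, colored white when counterclockwise and black otherwise. Its faces are the points of $\Z^2$, and we identify its edges with the arrows they cross. The graph $G=G_{p,\k}$ is the union of the boundaries of the closed faces. Thus an arrow belongs to $G$ when it has a closed end, and a cell belongs to $G$ when it has a closed corner.

\begin{defn}[Face-weight]
Let $M$ be a perfect matching of $G$. For a face $x$, let $2\sigma_x$ be the number of its sides in $E(G)\setminus M$ minus the number of its sides in $M$. Then
\[
w_f(M)=\prod_{x\in\Fc}t_x^{\lceil\sigma_x\rceil-1}\prod_{x\in\partial F}t_x^{\lceil\sigma_x\rceil}.
\]
\end{defn}

A horizontal edge of $G$ crosses a vertical arrow. Let $(i,j)$ be the tail of this arrow, which is the end of smaller height. The edge is called $N(i,j)$ if it is the north side of the face $(i,j)$, and $S(i,j)$ if it is the south side. The left vertex is white for $N(i,j)$ and black for $S(i,j)$.

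\begin{defn}[Pairing-weight]
In each column, read the horizontal edges of $M$ from south to north, and pair them as brackets, with $S$ opening and $N$ closing. A pair $S(i,j_1),N(i,j_2)$ has weight
\begin{equation}\label{eq:pair}
\frac{C_i(j_2+\k(i,j_2)+1)}{C_i(j_1-\k(i,j_1)-2)}.
\end{equation}
The product of the weights of all pairs is $w_p(M)$.
\end{defn}

For $\k\ge\fund$, the weight \eqref{eq:pair} is the product of the $c_{i,n}$ over $j_1-\k(i,j_1)-1\le n\le j_2+\k(i,j_2)+1$, as in \cite{V}. If $k_0=\k(x_0)$, then $G$ is empty and its empty matching is given the weight $t_{x_0}$.

\begin{thm}[Perfect-matching solution {\cite[Theorem 4.9]{V}}]\label{thm:main}
Let $\k\ge\fund$ and $k_0\ge\k(i_0,j_0)$. For every perfect matching of $G_{p,\k}$ the brackets in each column are balanced, and the T-system with principal coefficients satisfies
\[
T_{i_0,j_0,k_0}=\sum_M w_p(M)\,w_f(M),
\]
where $M$ runs over the perfect matchings of $G_{p,\k}$.
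\end{thm}

The case $k_0=\k(x_0)$ is the initial condition. For the rest of this section we return to the assumptions of Section~\ref{sec:potential}.

\subsection{Potentials and perfect matchings}

Replacing $\k$ by $\k_p$ changes neither $G$ nor its weights. Indeed, by \eqref{eq:agree} a unit square with two or more closed corners keeps all its heights. In a square with one closed corner $x$, the graph $G$ has only a piece of the boundary of $x$. This piece is determined by the heights of $x$ and its two neighbors, since a diagonal meets $x$ exactly when those neighbors have different heights. We therefore work on $\h=\k_p$.

Let $d=\proj_p-\h\ge0$, so that the closed points are those with $d>0$. Call a unit square \emph{outer} if it has no closed corner. On an outer square $\h=\proj_p$, so the square is slanted.

\begin{prop}\label{prop:bijection}
The map $a\mapsto M=\{e\in E(G)\mid m_e=1\}$ is a bijection from the potentials on $\h$ to the perfect matchings of $G$.
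\end{prop}

\begin{proof}
On a slanted square $d$ is affine and nonnegative. If it vanishes at both ends of the diagonal arrow, it vanishes at all four corners. Hence the diagonals outside $G$ are exactly those of the outer squares, and so are the cells outside $G$. Adding these diagonals identifies the perfect matchings of $G$ with the perfect matchings of $G_\h$ whose edges outside $G$ are all diagonal.

A potential gives a perfect matching $\{e\mid m_e=1\}$ of $G_\h$. By Lemma~\ref{lem:bound}, $a=\alpha$ at every non-closed point. So $m_e=0$ on the horizontal and vertical arrows outside $G$, just as on $\proj_p$.

Conversely, let $m$ be the indicator function of such a matching of $G_\h$, and let $m^0$ be given by \eqref{eq:m} for $a=\alpha$. Then $m-m^0$ is integer valued, finitely supported, and sums to zero around each cell. So $m_{xz}-m^0_{xz}=u_x-u_z$ for a unique finitely supported $u:\Z^2\to\Z$. The function $a=\alpha-2u$ is the unique potential giving $m$.
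\end{proof}

\begin{prop}\label{prop:weights}
If $a$ corresponds to $M$, then the brackets of $M$ are balanced and $w(a)=w_p(M)w_f(M)$.
\end{prop}

\begin{proof}
Let $u=(\alpha-a)/2$. On a vertical arrow $x\to z$ we have $m_{xz}=u_x-u_z$. Thus, going north in a column, $u$ rises by $1$ at each edge $S$ of $M$, falls by $1$ at each edge $N$ of $M$, and is otherwise constant. It vanishes far away in both directions and is nonnegative by Lemma~\ref{lem:bound}. So the brackets are balanced, and $u_{i,j}$ counts the pairs $S(i,j_1),N(i,j_2)$ with $j_1\le j\le j_2$. By Definition~\ref{def:y}, the product $y_{i,j_1}\cdots y_{i,j_2}$ telescopes to \eqref{eq:pair}. Hence $\prod_x y_x^{u_x}=w_p(M)$.

For the face-weight, recall that $m_e=1$ on the diagonals outside $G$ and $m_e=0$ on the other arrows outside $G$. So \eqref{eq:eps} gives
\[
\epsilon_x=\sigma_x-1+\nu_x/2,
\]
where $\nu_x$ counts the arrows at $x$ outside $G$, each diagonal being counted as $-1$. If $x$ is closed, then $\nu_x=0$ and $\epsilon_x=\lceil\sigma_x\rceil-1$.

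Let $x$ be non-closed, so $x\neq x_0$. Call a neighbor of $x$ \emph{inward} if it is closer to $x_0$, and \emph{outward} otherwise. The function $d$ cannot increase along a step away from $x_0$. So outward neighbors are non-closed, and a square at $x$ containing an inward neighbor $z$ and an outward neighbor is outer exactly when $z$ is non-closed. The diagonals at $x$ outside $G$ are the diagonals of these outer squares.

If $x$ is off the row and column of $x_0$, it has two outward neighbors, and each non-closed inward neighbor accounts for one lattice arrow and one diagonal. So $\nu_x=2$. Otherwise $x$ has three outward neighbors, and its inward neighbor, if non-closed, accounts for one lattice arrow and two diagonals. So $\nu_x\in\{2,3\}$. As $\epsilon_x$ is an integer, $\epsilon_x=\lceil\sigma_x\rceil$ in both cases.

Finally, if $x\notin\Fc\cup\partial F$, then $\h=\proj_p$ at $x$ and its neighbors. So $x$ meets only two diagonals, and both were just seen to lie outside $G$. Then $\sigma_x=0$ and $\epsilon_x=0$. Hence $\prod_xt_x^{\epsilon_x}=w_f(M)$.
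\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:potential} with Propositions~\ref{prop:bijection} and~\ref{prop:weights}.
\end{proof}

\section{Other initial data}\label{sec:other}

For $k<0$, the T-system with principal coefficients of \cite{V} is not \eqref{eq:rec} but
\begin{equation}\label{eq:neg}
T_{i,j,k-1}T_{i,j,k+1}=T_{i-1,j,k}T_{i+1,j,k}+\Big(\prod_{|n|<-k}c_{i+n,j}\Big)T_{i,j-1,k}T_{i,j+1,k}.
\end{equation}
A rescaling removes the difference. For $(x,k)$ with odd coordinate sum, define the monomial
\[
g_{x,k}=\prod_{z\in\Z^2}c_z^{[\fund(z)-k-|z-x|]_+/2},\qquad [q]_+=\max(q,0).
\]
It equals $1$ when $k\ge\fund(x)$.

\begin{thm}[Solution for any admissible surface]\label{thm:general}
Let $T$ satisfy \eqref{eq:rec} for $k\ge0$ and \eqref{eq:neg} for $k<0$. Let $\k$ be any stepped surface with $k_0\ge\k(x_0)$ and $\Fc$ finite, and let $t_x=T_{x,\k(x)}$. Then
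\[
T_p=g_p\sum_M w_p(M)\,w_f(M)\Big|_{t_x\,\mapsto\, t_x/g_{x,\k(x)}},
\]
where $M$ runs over the perfect matchings of $G_{p,\k}$ and pairs are weighted by \eqref{eq:pair}.
\end{thm}

\begin{proof}
Let $x=(i,j)$ with $i+j+k$ even. We claim that
\[
\frac{g_{i,j,k-1}\,g_{i,j,k+1}}{g_{i-1,j,k}\,g_{i+1,j,k}}=\prod_{|n|<-k}c_{i,j+n},\qquad
\frac{g_{i,j,k-1}\,g_{i,j,k+1}}{g_{i,j-1,k}\,g_{i,j+1,k}}=\prod_{|n|<-k}c_{i+n,j}.
\]
Fix $z$ and put $q=\fund(z)-k-|z-x|$, an odd number. The exponent of $c_z$ in the first numerator is $([q-1]_++[q+1]_+)/2$. In the denominator it is the same, unless $z$ is in the column of $x$, where it is $[q-1]_+$. In that column the difference is $1$ if $q>0$ and $0$ otherwise. Since $\fund(z)\in\{-1,0\}$ and $q$ is odd, $q>0$ is equivalent to $|z-x|<-k$. This proves the first identity, and the second is symmetric.

Both products are empty for $k\ge0$, and the first is $J_{i,j,k}^{-1}$ for $k<0$. Hence $T/g$ satisfies \eqref{eq:rec} for all $k$. Now apply Theorem~\ref{thm:potential} and Propositions~\ref{prop:bijection} and~\ref{prop:weights} to $T/g$; the case $k_0=\k(x_0)$ is immediate.
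\end{proof}

\begin{remark}
Points below $\k$ are covered by the reflection observed in \cite[Section 9]{V}. Explicitly, $T^*_{i,j,k}=T_{j+1,i,-k-1}$ satisfies the same system with coefficients $c^*_{i,j}=c_{j+1,i}$, and a point below the initial surface of $T$ lies above that of $T^*$.
\end{remark}

\section{Conclusion and Discussion}\label{sec:conclusion}

We have proved the perfect-matching solution with one local computation and one induction over surfaces, and extended it to initial data that need not lie above $\fund$.

Several ingredients have earlier sources. Proposition~\ref{prop:invariance} is the counterpart, for height functions, of domino shuffling and urban renewal \cite{EKLP,Propp03,Speyer}. The surface $\k_p$ and the completion of a matching by diagonals come from \cite{Speyer}. The monomials $C_i(n)$ are a finite version of the telescoping products in \cite[Section 5]{V}.

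The weight $w(a)$ has the shape predicted by \cite[Corollary 6.3]{FZ4}: a fixed monomial times a monomial in the variables $\hat y$, here with exponents $(\alpha-a)/2$. Formulas for $F$-polynomials as sums over heights or order ideals are known in many settings. See \cite{EF,GW,CM} for Gale--Robinson and related quivers, and \cite{MMSV} for duals of plane bipartite graphs; the last result is applied in \cite{Nar} to a higher-dimensional octahedron recurrence. Our contribution is the direct argument for an arbitrary stepped surface, in which the two bounds of Lemma~\ref{lem:bound} and the identity \eqref{eq:maxmin} replace the tables of local matchings and the separate induction for the pairing.

\end{document}
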